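\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Long-range order and exact critical concentrations of Ising models
on the honeycomb and square lattices with striped random impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ising models on the honeycomb and square lattices with striped random
couplings of both signs are considered. Their critical line has so far been
inferred from the singularity of a single fermion mode. For every bounded
distribution of the couplings, it is proved that this criterion gives at
most one critical temperature, and that long-range order is present below it
and absent above it. The interface tension is expressed exactly through a
Lyapunov exponent at all temperatures. For the $\pm J$ models, the critical
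concentration at zero temperature and the slope of the critical line there
are obtained exactly for every ratio of vertical to horizontal couplings.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

The phase transition of the pure two-dimensional Ising ferromagnet is
understood in detail. On the square and honeycomb lattices one knows the
critical temperature \cite{Onsager,Houtappel}, and one knows that the
spontaneous magnetization appears exactly there \cite{Yang,Chang,Naya}. With
random couplings of both signs, neither piece of information is usually
available. Frustration also removes the correlation inequalities on which
the rigorous theory of ferromagnets rests.

More can be done when the couplings vary only from row to row. McCoy and Wu
\cite{McCoyWu} introduced a ferromagnet of this kind, and Shankar and Murthy
\cite{ShankarMurthy} studied a frustrated one. Criticality conditions were
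given in Refs.~\cite{Wolff,Kardar}. Later mathematical work has dealt with
the associated products of random $2\times2$ matrices \cite{CGG,GG,Collin}
and with the magnetization of layered ferromagnets \cite{CHM}.

If the horizontal couplings alternate along each row, the honeycomb lattice
is included and the criticality condition involves non-commuting matrices.
Such models go back to Hamm \cite{Hamm} and Hoever \cite{Hoever}. Morita and
Suzuki \cite{MS} located the singularity of the contribution of zero wave
number to the free energy. For $\pm J$ couplings of equal magnitude they
found that this line ends at the concentration $p_c=1-2\sin(\pi/18)$ on the
honeycomb lattice and $p_c=(\sqrt5-1)/2$ on the square lattice, and they
estimated its slope by a numerical fit. As they noted, the calculation says
nothing about the phases away from the line. They identified it with the
ferromagnetic boundary because it is connected to the critical point of the
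pure system.

In the present paper we prove this identification and extend the exact
results. For any bounded distribution of couplings and any anisotropy, we
show that there is at most one critical temperature $T_c$, and that
long-range order is present for $T<T_c$ and absent for $T>T_c$
[Eq.~(\ref{eq:main})]. The interface tension is positive exactly for $T<T_c$
[Eq.~(\ref{eq:tau})]. To our knowledge, order up to the critical line has
not been established before in these frustrated models. For the $\pm J$
models we also obtain $p_c$ [Eqs.~(\ref{eq:pc})--(\ref{eq:pchex})] and the
slope of the critical line at $p_c$ [Eq.~(\ref{eq:slope})] for every
anisotropy.

The key step is to reduce the transfer matrix at every wave number to a
$5\times5$ matrix whose entries are non-negative for all signs of the
couplings. This positivity takes the place of correlation inequalities. It
extends the mapping to random-field chains in Ref.~\cite{ShankarMurthy}. We
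combine it with a mod~2 index \cite{AtiyahSinger}, an idea used for the pure
Ising model by Araki and Evans \cite{ArakiEvans} and for antisymmetric block
Toeplitz matrices in Ref.~\cite{Basor}. At zero temperature we use the
effective-field recursion of Derrida, Vannimenus and Pomeau \cite{DVP}. The
chain that arises for the square lattice has diluted binary fields. Its
low-temperature behavior was studied in Ref.~\cite{LFN}, and we claim no
novelty for its ground-state energy.

The models are defined in Sect.~\ref{sec:Model}. Section~\ref{sec:Trans}
constructs the positive transfer matrices and derives formulas for the
interface tension and the spin correlations. Pure systems are examined in
Sect.~\ref{sec:Pure}. Section~\ref{sec:Random} treats random systems, first
at zero temperature and then at finite temperatures. We conclude in
Sect.~\ref{sec:Concl}. A regularity estimate is proved in the Appendix.

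\section{Models}
\label{sec:Model}

We place spins $S_{i,j}=\pm1$ in rows $-M\le i\le M$ and columns
$1\le j\le N$, where $N$ is a multiple of four. The Hamiltonian is
\begin{equation}
 H=-J\sum_{i,j}S_{i,j}S_{i+1,j}
 -\sum_{i}\sum_{\nu=1}^{N/2}\left(J_{i1}S_{i,2\nu-1}S_{i,2\nu}
 +J_{i2}S_{i,2\nu}S_{i,2\nu+1}\right)
\end{equation}
with $J>0$. The top and bottom boundaries are free, and
$S_{i,N+1}=S_{i,1}$. Let $P$ be a distribution with bounded support. On the
square lattice all $J_{i1}$ and $J_{i2}$ are independent with distribution
$P$. On the honeycomb lattice $(J_{i1},J_{i2})$ equals $(J_i,0)$ for odd $i$
and $(0,J_i)$ for even $i$, where the $J_i$ are independent with
distribution $P$. The cases considered in Ref.~\cite{MS} are
\begin{equation}
 P=p\,\delta_{J_0}+\bar p\,\delta_{-J_0}\quad(\pm J\text{ model}),\qquad
 P=p\,\delta_{J_0}+\bar p\,\delta_{0}\quad(\text{diluted model}),
\end{equation}
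with $J_0>0$ and $\bar p=1-p$. We do not assume $J=J_0$.

The disorder average is written $[\cdots]$. We put $\bar J=2[J_{i1}]$ on the
square lattice and $\bar J=[J_i]$ on the honeycomb lattice. Reversing the
spins in odd columns reverses all horizontal couplings, so we assume
$\bar J\ge0$. For $\bar J<0$, ferromagnetic order is replaced by order that
alternates from column to column.

The thermal average $\langle\cdots\rangle$ is taken in the limit
$M\to\infty$ followed by $N\to\infty$. We study the long-range order in row
$i$ and the interface tension,
\begin{equation}
 m_i^2=\lim_{r\to\infty}\langle S_{i,j}S_{i,j+r}\rangle,\qquad
 \tau=-T\lim_{N\to\infty}\lim_{M\to\infty}\frac1{2M}\ln\frac{Z'}{Z}.
 \label{eq:defs}
\end{equation}
Here $k_B=1$, $Z$ is the partition function, and $Z'$ is the partition
function with $S_{i,N+1}=-S_{i,1}$. The existence of the limits is part of
what we prove. Statements about a sample hold almost surely at each fixed
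temperature.

\section{Transfer matrices}
\label{sec:Trans}

Let $K_{ia}=J_{ia}/T$, $L=J/T$ and $\tanh g=e^{-2L}$. Up to a factor common
to $Z$ and $Z'$,
\begin{equation}
 Z=\langle f|\hat D_M\hat V\hat D_{M-1}\cdots\hat V\hat D_{-M}|f\rangle,
 \qquad \hat V=\exp\Big(g\sum_j\sigma^x_j\Big).
\end{equation}
The diagonal operator $\hat D_i$ is the Boltzmann factor of row $i$, and
$|f\rangle$ is the state with all $\sigma_j^x=1$. Only states that are even
under spin reversal occur. They can be described by Jordan--Wigner fermions
$c_j$ for the domain walls \cite{SML}:
\begin{equation}
 \sigma^z_j\sigma^z_{j+1}=1-2c_j^\dagger c_j,\qquad
 \sigma^x_{j+1}=(c_j^\dagger-c_j)(c_{j+1}^\dagger+c_{j+1}).
 \label{eq:JW}
\end{equation}
For $Z$ the number of walls is even and $c_{j+N}=-c_j$. For $Z'$ it is odd
and $c_{j+N}=c_j$.

For $a=1,2$ define
$c_a(k)=\sqrt{2/N}\sum_{j\equiv a\ ({\rm mod}\ 2)}e^{-\ii kj}c_j$, where
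$-\pi/2<k\le\pi/2$. The wave number $k$ is an odd multiple of $\pi/N$ for
$Z$ and an even multiple for $Z'$. For $0<k<\pi/2$ we collect the modes
$\pm k$ into four fermions,
\begin{equation}
 \psi=\big(c_1(k),\ c_2(k),\ \ii c_1^\dagger(-k),\
 -\ii c_2^\dagger(-k)\big)\tp .
\end{equation}
Their contribution to $\ln\hat D_i$ is
$2\sum_{a=1,2}K_{ia}(\psi_{a+2}^\dagger\psi_{a+2}-\psi_a^\dagger\psi_a)$.
Their contribution to $\sum_j\sigma_j^x$ is $2Q$, where
\begin{equation}
 Q=\psi^\dagger G\psi,\qquad
 G=\begin{pmatrix}0&\cos k&0&-\sin k\\ \cos k&0&\sin k&0\\
 0&\sin k&0&\cos k\\ -\sin k&0&\cos k&0\end{pmatrix}.
\end{equation}
Both operators conserve the number of $\psi$ particles. Since $G^2=1$ and
$\operatorname{tr}G=0$, the factor $f(k)$ of $|f\rangle$ is the two-particle
Slater determinant that fills the eigenspace $G=1$.

Write $|ab\rangle=\psi_a^\dagger\psi_b^\dagger|\emptyset\rangle$ for $a<b$,
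where $|\emptyset\rangle$ is the vacuum of $\psi$. A particle hopping
between 1 and 4 passes the other particle, and the fermion sign cancels the
minus sign in $G$. (This sign pattern is familiar from cyclic feedback
systems \cite{MPS}.) Explicitly,
\begin{equation}
 Q|13\rangle=Q|24\rangle=\cos k\,(|23\rangle+|14\rangle)
 +\sin k\,(|34\rangle+|12\rangle).
\end{equation}
The only other non-zero elements are the transposed ones. The state
$|13\rangle-|24\rangle$ therefore decouples. In the basis
$|0\rangle=(|13\rangle+|24\rangle)/\sqrt2$, $|23\rangle$, $|14\rangle$,
$|34\rangle$, $|12\rangle$, put
\begin{equation}
 x=(1,0,0,0,0)\tp,\qquad
 y=\tfrac1{\sqrt2}(0,\cos k,\cos k,\sin k,\sin k)\tp .
\end{equation}
Then $Q=2(xy\tp+yx\tp)$ and $f(k)=(x+y)/\sqrt2$. The factors of $\hat V$ and
$\hat D_i$ are
\begin{align}
 V(k)&=1+\sinh4g\,(xy\tp+yx\tp)+(\cosh4g-1)(xx\tp+yy\tp),\label{eq:V}\\
 D_i&=\diag\big(1,\,e^{2(K_{i1}-K_{i2})},\,e^{-2(K_{i1}-K_{i2})},\,
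 e^{2(K_{i1}+K_{i2})},\,e^{-2(K_{i1}+K_{i2})}\big).\label{eq:D}
\end{align}
For $0<k<\pi/2$ every entry of $V(k)D_i$ is positive, whatever the signs of
the couplings.

\subsection{Lyapunov exponents and interface tension}

Let $\|\cdot\|$ be the sum of the absolute values of the entries, and put
$R_n(k)=V(k)D_1\cdots V(k)D_n$. Pairs of consecutive rows are independent
and identically distributed. By the subadditive ergodic theorem,
\begin{equation}
 \lambda(k)=\lim_{n\to\infty}\frac1n\ln\|R_n(k)\|
 =\inf_{n\ {\rm even}}\frac1n\big[\ln\|R_n(k)\|\big].
 \label{eq:lambda}
\end{equation}
For $0<k<\pi/2$ this largest Lyapunov exponent is simple, because positive
matrices contract the projective metric \cite{Birkhoff}.

To describe the end points, let $\gamma$ be the largest Lyapunov exponent of
\begin{equation}
 A_i=\begin{pmatrix}e^{h_i/T}&0\\0&e^{-h_i/T}\end{pmatrix}
 \begin{pmatrix}\cosh2g&\sinh2g\\ \sinh2g&\cosh2g\end{pmatrix},
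 \qquad h_i=J_{i1}-J_{i2}.
 \label{eq:A}
\end{equation}
Let $\gamma'$ be the same quantity with $J_{i1}+J_{i2}$ in place of $h_i$.
Both are at least $\ln\cosh2g>0$. At $k=0$ the matrices split into the
blocks $\{0,23,14\}$, $\{34\}$ and $\{12\}$. The first block of $D_iV$ is
the symmetric square of $A_i$, so the five exponents are $\pm2\gamma$, $0$
and $\pm2\bar J/T$. At $k=\pi/2$ the blocks are $\{0,34,12\}$, $\{23\}$ and
$\{14\}$, and the exponents are $\pm2\gamma',0,0,0$. Define
\begin{equation}
 \Delta=\bar J/T-\gamma .
\end{equation}
The equation $\Delta=0$ is the criterion of Ref.~\cite{MS}, where $\gamma$
is called $\kappa$ on the honeycomb lattice. If $\Delta\ne0$, then
$\lambda(k)$ is simple on the whole closed interval. We call the block that
carries it dominant. The dominant block is
\begin{equation}
 \{0,34,12\}\ \text{ at }k=\tfrac\pi2,\qquad
 \begin{cases}\{0,23,14\}&(\Delta<0)\\ \{34\}&(\Delta>0)\end{cases}
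 \ \text{ at }k=0 .
 \label{eq:blocks}
\end{equation}

The function $\lambda$ is absolutely continuous on $[0,\pi/2]$ for every
$\Delta$. Indeed, it is upper semicontinuous by Eq.~(\ref{eq:lambda}). It is
lower semicontinuous because, for each $k_*$ and $\varepsilon>0$,
\begin{equation}
 V(k)\ge e^{-\varepsilon}V(k_*)\quad\text{entrywise, for }
 k\in[0,\pi/2]\text{ near }k_* .
 \label{eq:lower}
\end{equation}
It is locally Lipschitz in the open interval, as are the logarithms of the
entries of $V$. Finally, the entries of $V/\cos^2k$ are non-decreasing and
those of $V/\sin^2k$ are non-increasing. Thus $\lambda-2\ln\cos k$ and
$\lambda-2\ln\sin k$ are monotone, and $\lambda$ has bounded variation near
both ends.

The partition function $Z'$ contains the two unpaired wave numbers $0$ and
$\pi/2$. Their contributions to $\sum_j\sigma^x_j$ are
$2c_1^\dagger c_2+{\rm h.c.}$ and $2\ii c_1^\dagger c_2^\dagger+{\rm h.c.}$,
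respectively. Hence $|f\rangle$ has one fermion at $k=0$ and an even number
at $k=\pi/2$, and these two factors of $Z'$ grow at the rates $\gamma$ and
$\gamma'$. It follows that
\begin{align}
 \lim_{M\to\infty}\frac1{2M}\ln\frac Z{Z'}
 &=\sum_{l=1}^{N/2-1}(-1)^{l+1}\lambda(\pi l/N)-\gamma-\gamma'\nonumber\\
 &=\frac{\lambda(0)+\lambda(\pi/2)}2-\gamma-\gamma'
 +\frac12\int_0^{\pi/2}\frac{d\lambda}{dk}\operatorname{sgn}(\sin Nk)\,dk .
\end{align}
The integral tends to zero as $N\to\infty$ by the Riemann--Lebesgue lemma.
Since $\lambda(0)=2\max\{\gamma,\bar J/T\}$ and $\lambda(\pi/2)=2\gamma'$,
we obtain at every temperature
\begin{equation}
 \boxed{\ \tau=\max\{\bar J-T\gamma,\ 0\}.\ }
 \label{eq:tau}
\end{equation}

\subsection{Spin correlations}
\label{sec:Corr}

Assume $\Delta\ne0$ and let $\mathbf 1=(1,1,1,1,1)\tp$. We prove in the
Appendix that, almost surely,
\begin{equation}
 v^+(k)=\lim_{n\to\infty}\frac{R_n(k)\mathbf 1}{\|R_n(k)\|}
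 \label{eq:v}
\end{equation}
exists and is H\"older continuous with exponent $3/4$ on $[0,\pi/2]$. Let
$v^-$ be $D_0$ times the corresponding vector for the rows $-1,-2,\dots$.
These vectors are positive for $0<k<\pi/2$. At the end points they vanish
outside the dominant block. They are positive inside it, because $V$ is
positive on that block.

For $0<k<\pi/2$, projective contraction allows us to replace $\mathbf 1$ by
$f(k)$ without changing the limiting direction. Hence $v^\pm(k)$ are Slater
determinants, and by continuity this holds at the end points too. Moreover,
for $M\to\infty$ the average of an even observable $O$ in row 0 is
\begin{equation}
 \langle O\rangle=\frac{\langle\Psi^+|O|\Psi^-\rangle}
 {\langle\Psi^+|\Psi^-\rangle},\qquad \Psi^\pm=\bigotimes_kv^\pm(k).
 \label{eq:state}
\end{equation}

We shall need to deform these vectors. Call a pair $v^\pm$
\emph{admissible} if both are H\"older continuous with exponent $3/4$, are
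Slater determinants with non-negative components, vanish outside the
dominant block at the end points, and satisfy $v^+\cdot v^->0$ on
$[0,\pi/2]$. The pair just constructed is admissible, and the following
construction applies to any admissible pair.

Introduce the Majorana operators $\alpha_{2j-1}=c_j+c_j^\dagger$ and
$\alpha_{2j}=\ii(c_j-c_j^\dagger)$, and the complex antisymmetric matrix
$\Gamma_{ab}=\frac\ii2\langle\alpha_a\alpha_b-\alpha_b\alpha_a\rangle$.
Equation~(\ref{eq:JW}) becomes
$\sigma_j^z\sigma_{j+1}^z=\ii\alpha_{2j-1}\alpha_{2j}$ and
$\sigma^x_{j+1}=\ii\alpha_{2j}\alpha_{2j+1}$. Wick's theorem holds between
non-orthogonal Slater determinants \cite{BalianBrezin}, so for $j<l$
\begin{equation}
 C(j,l)\equiv\langle S_{0,j}S_{0,l}\rangle
 =\Pf(\Gamma_{ab})_{2j-1\le a,b\le2l-2}.
 \label{eq:Pf}
\end{equation}

Let $F^\pm(k)\subset\mathbb R^4$ be the planes filled by $v^\pm(k)$. Let
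$\Pi$ be the projection onto $F^-$ along $(F^+)^\perp$. Its entries
$\Pi_{ab}=\langle\psi_b^\dagger\psi_a\rangle$ are bilinear in $v^+$ and
$v^-$, divided by $v^+\cdot v^-$. For $q=2k$ the Fourier components
$\hat\alpha_a=\sqrt{2/N}\sum_\nu e^{-\ii q\nu}\alpha_{4\nu+a}$ are
\begin{equation}
 \hat\alpha_{2a-1}=e^{\ii ka}\big(c_a(k)+c_a^\dagger(-k)\big),\quad
 \hat\alpha_{2a}=\ii e^{\ii ka}\big(c_a(k)-c_a^\dagger(-k)\big)
 \quad(a=1,2).
 \label{eq:U}
\end{equation}
Thus $\hat\alpha=\sqrt2\,U(k)\psi$ with a smooth unitary matrix $U$. As
$N\to\infty$, the Riemann sums for $\Gamma$ converge to
\begin{equation}
 \Gamma_{4\nu+a,4\nu'+b}=\int_{-\pi}^\pi\frac{dq}{2\pi}\,
 e^{\ii q(\nu-\nu')}\phi_{ab}(q),\qquad
 \phi(2k)=\ii U(1-2\Pi)U^{-1},
\end{equation}
with $\phi(-q)=-\phi(q)\tp$. In particular the thermodynamic limit in row 0
exists, $\phi^2=-1$ and $\det\phi=1$.

The symbol $\phi$ has no jump at $q=0$ or $q=\pi$. To check this we must
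show that its one-sided limits there are antisymmetric. By
Eq.~(\ref{eq:U}), the quadratic form $(U\xi)\tp(U\xi)$ is proportional to
$\xi_1\xi_3-e^{2\ii k}\xi_2\xi_4$. It suffices that this form vanish on the
two eigenspaces $F^-$ and $(F^+)^\perp$ of $\Pi$. The components of $v^\pm$
obey $v_{13}=v_{24}$ and the Pl\"ucker relation
$v_{13}v_{24}=v_{12}v_{34}+v_{14}v_{23}$. By Eq.~(\ref{eq:blocks}), each of
$F^\pm$ is therefore spanned, for some real $a,b$, by
\begin{equation}
 \begin{array}{lll}
 (0,0,1,0),\ (0,0,0,1)&\text{at }k=0,&\Delta>0,\\
 (a,b,0,0),\ (0,0,b,a)&\text{at }k=0,&\Delta<0,\\
 (a,0,0,-b),\ (0,a,b,0)&\text{at }k=\pi/2.&
 \end{array}
\end{equation}
The form vanishes on each of these planes and on its orthogonal complement.
Hence $\phi$ is H\"older continuous with exponent $3/4$ on the whole circle.

Let $\Gamma_+$, $\Gamma_-$ and $\Gamma_r$ be the restrictions of $\Gamma$ to
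the indices $a\ge1$, $a\le0$ and $1\le a\le4r$, acting on $\ell^2$. We use
three standard theorems on block Toeplitz operators \cite{Widom,BS}. They
hold for symbols with determinant one and H\"older exponent above $1/2$, and
we state them for $\phi^{-1}=-\phi$.
\begin{itemize}
\item[(T1)] $\Gamma_+$ is Fredholm, and its norm is at most the supremum
norm of $\phi$.
\item[(T2)] (Szeg\H o--Widom) $\det\Gamma_r$ converges to the Fredholm
determinant $\det(-\Gamma_+^2)$, which is non-zero exactly when $\Gamma_+$
is invertible.
\item[(T3)] (Gohberg--Feldman) If $\Gamma_+$ and $\Gamma_-$ are invertible,
then $\Gamma_r$ is invertible for large $r$ and
$\Gamma_r^{-1}\to\Gamma_+^{-1}$ strongly.
\end{itemize}
If $\Gamma_+$ is invertible, then so is $\Gamma_-$: since
$\Gamma^{-1}=-\Gamma$, the Schur complement of $\Gamma_+$ is the inverse of
$-\Gamma_-$. Equation~(\ref{eq:Pf}) and (T2) give
\begin{equation}
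 \lim_{r\to\infty}C(1,2r+1)^2=\det(-\Gamma_+^2).
 \label{eq:SW}
\end{equation}

\section{Pure systems}
\label{sec:Pure}

We first take $P=\delta_{J_0}$ and put $K=J_0/T>0$. This case checks the
formulas and will be used in Sect.~\ref{sec:LRO}. On the square lattice
$h_i=0$ and $\gamma=2g$. Equation~(\ref{eq:tau}) then gives
$\tau=2T\max\{K-g,0\}$, which is Onsager's interface tension \cite{Onsager}.
On the honeycomb lattice $2\cosh2\gamma=\operatorname{tr}A_1A_2$, or
$\sinh\gamma=\cosh K\sinh2g$. Hence $\Delta>0$ is equivalent to
\begin{equation}
 \sinh2K\sinh2L>1\quad(\text{square}),\qquad
 \tanh K\sinh2L>1\quad(\text{honeycomb}).
\end{equation}
These are the known low-temperature phases \cite{Onsager,Houtappel}. In them
the spontaneous magnetization is positive \cite{Yang,Chang,Naya}, and every
translation-invariant Gibbs state is a mixture of the plus and minus states
\cite{Lebowitz}. The limit (\ref{eq:SW}) is thus positive, so $\Gamma_+$ is
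invertible for a pure system with $\Delta>0$.

\section{Random systems}
\label{sec:Random}

The matrix $A_i$ is the transfer matrix of an Ising chain with spins
$\omega_i=\pm1$ in the fields $h_i$. We begin by separating its ground-state
energy. Starting from any $u_0\in[-J,J]$, define
\begin{equation}
 u_i=\max\{-J,\min\{J,u_{i-1}+h_i\}\},\qquad d_i=u_{i-1}+h_i-u_i .
\end{equation}
Using $\cosh2g=\coth2L$ and $\sinh2g=1/\sinh2L$, one finds
\begin{align}
 A_i(\omega,\omega')&=e^{(|d_i|-u_{i-1}\omega+u_i\omega')/T}
 \tilde A_i(\omega,\omega'),\\
 \tilde A_i(\omega,\omega')&=e^{-(|d_i|-d_i\omega)/T}\times
 \begin{cases}\coth2L&(\omega'=\omega),\\[2pt]
 \dfrac{2e^{-2(J-u_i\omega)/T}}{1-e^{-4L}}&(\omega'=-\omega).\end{cases}
 \label{eq:Atilde}
\end{align}
Every entry of $\tilde A_i$ is non-decreasing in $T$. At $T=0$ a
configuration of the chain has non-zero weight exactly when
\begin{equation}
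 \omega_i=\operatorname{sgn}d_i\ \text{ if }d_i\ne0,\qquad
 u_i=\omega_iJ\ \text{ if }\omega_{i+1}\ne\omega_i ,
 \label{eq:rules}
\end{equation}
and it then carries a factor 2 for each sign change. One such configuration
is obtained by giving $\omega_i$ the sign of the first non-zero $d_{i'}$
with $i'\ge i$, and keeping the spin constant if there is none. At $T>0$
each of its factors is at least $\coth2L$.

Consequently $\sum_{i\le n}|d_i|$ differs by a bounded amount from the
maximum of $\sum_{i\le n}(h_i\omega_i-J|\omega_i-\omega_{i+1}|)$. This
maximum is subadditive, so $e_0=\lim_n n^{-1}\sum_{i\le n}|d_i|$ exists.
Writing $s(T)$ for the growth rate of $\tilde A_1\cdots\tilde A_n$, we have
\begin{equation}
 T\gamma=e_0+Ts(T),\qquad s(T)\ge\ln\coth2L,\qquad
 s\text{ non-decreasing}.
 \label{eq:split}
\end{equation}

\subsection{Zero temperature}
\label{sec:Zero}

By Eq.~(\ref{eq:split}), $\Delta>0$ at low temperature if and only if
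$\bar J>e_0$. In the diluted models this holds for every $p>0$. On the
square lattice $e_0\le[|h_i|]<\bar J$. On the honeycomb lattice
$e_0<[|h_i|]=\bar J$, because adjacent non-zero fields have opposite signs.

We turn to the $\pm J$ models with $1/2\le p<1$. Put $\mu=2p-1$, and let
$h=2J_0$ on the square lattice and $h=J_0$ on the honeycomb lattice. Then
$\bar J=h\mu$ in both cases. The sums $W_i=(h_1+\dots+h_i)/h$ form a
reversible random walk on $\mathbb Z$. It crosses the edge $(z,z+1)$ in
either direction with probability $w_z$, where
\begin{equation}
 w_z=p\bar p\quad(\text{square}),\qquad
 w_z=\begin{cases}p&(z\text{ even})\\ \bar p&(z\text{ odd})\end{cases}
 \quad(\text{honeycomb}).
\end{equation}
On the honeycomb lattice this holds because $W_i$ has the parity of $i$. The
probability that the walk started at $z$ reaches $z+n$ before it is again at
$z$ is the series conductance \cite{DoyleSnell}
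\begin{equation}
 \rho_z^{(n)}=\big(w_z^{-1}+\dots+w_{z+n-1}^{-1}\big)^{-1}.
\end{equation}
We put $E_n=\rho_0^{(n)}+\rho_1^{(n)}$, that is,
\begin{equation}
 E_n=\frac{1-\mu^2}{2n}\ \ (\text{square}),\qquad
 E_n=\begin{cases}\dfrac{1-\mu^2}n&(n\text{ even})\\[8pt]
 \dfrac{n(1-\mu^2)}{n^2-\mu^2}&(n\text{ odd})\end{cases}
 \ \ (\text{honeycomb}).
\end{equation}

Write $2J/h=\ell+\theta$ with an integer $\ell\ge0$ and $0\le\theta<1$. The
variable $u_i$ is the position of $hW_i$ in a window of width $2J$, which
moves only when the walk pushes one of its ends. Pushes occur at the times
with $d_i\ne0$. Any $\ell+1$ consecutive upward steps set $u_i=J$. We may
therefore use the stationary version of $u_i$, whose distribution is
continuous in $p$.

A visit to $z+\ell+1$ lifts the lower end of the window above $hz$, and a
visit to $z$ brings it to $hz$ or below. Visits to the sites in between do
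not change which case holds. Hence there is a downward push at $W_i=z$
exactly when the walk, followed backwards, reaches $z+\ell+1$ before it is
again at $z$. By reversibility this has probability $\rho_z^{(\ell+1)}$.
Each parity of $z$ occurs half of the time, and upward pushes contribute
equally by the reflection $z\to1-z$. The rate of pushes is thus
$E_{\ell+1}$.

Call the time from one push to the next an epoch, and consider an epoch that
starts with a downward push at $z$. Each visit to $z$ has one of three
outcomes: a downward push, with probability $w_{z-1}$; an excursion ending
in an upward push, with probability $\rho_z^{(\ell+1)}$; or another visit to
$z$. The rate of pushes that reverse the previous direction is therefore
\begin{equation}
 \sum_{z=0,1}\frac{(\rho_z^{(\ell+1)})^2}{\rho_z^{(\ell+1)}+w_{z-1}}
 =\sum_{z=0,1}\big(\rho_z^{(\ell+1)}-\rho_{z-1}^{(\ell+2)}\big)
 =E_{\ell+1}-E_{\ell+2}.
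 \label{eq:rev}
\end{equation}
A reversing push has $|d_i|=h(1-\theta)$, and every other push has
$|d_i|=h$. Thus
\begin{equation}
 e_0=h\,\mathcal E(\mu),\qquad
 \mathcal E=(1-\theta)E_{\ell+1}+\theta E_{\ell+2}.
\end{equation}
The function $\mathcal E$ is non-increasing on $[0,1)$, positive at $0$, and
has a limit less than one at $\mu=1$. Hence $\bar J>e_0$ exactly for
$p>p_c=(1+\mu_c)/2$, where $\mu_c$ is the unique root in $(0,1)$ of
\begin{equation}
 \boxed{\ \mu=(1-\theta)E_{\ell+1}(\mu)+\theta E_{\ell+2}(\mu).\ }
 \label{eq:pc}
\end{equation}

On the square lattice $J/J_0=\ell+\theta$ and the equation is quadratic. It
gives
\begin{equation}
 p_c=\frac{1+\sqrt{1+\chi^2}-\chi}2,\qquad
 \chi=\frac{(\ell+1)(\ell+2)}{\ell+2-\theta}.
\end{equation}
On the honeycomb lattice $2J/J_0=\ell+\theta$ and the equation has degree at
most four. When $n=1+2J/J_0$ is an integer, it reads $\mu^2+n\mu-1=0$ for
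even $n$ and $\mu^3-n\mu^2-n^2\mu+n=0$ for odd $n$, so that
\begin{equation}
 p_c=\begin{cases}\dfrac12+\dfrac{\sqrt{n^2+4}-n}4&(n\text{ even}),\\[8pt]
 \dfrac12+\dfrac n6-\dfrac{2n}3
 \sin\Big(\dfrac13\arcsin\dfrac{11n^2-27}{16n^2}\Big)&(n\text{ odd}).
 \end{cases}
 \label{eq:pchex}
\end{equation}
Some values of $p_c$ are listed below. The middle column recovers
Ref.~\cite{MS}.
\begin{center}
\begin{tabular}{l|ccc}
 $J/J_0$&$1/2$&$1$&$3/2$\\ \hline
 honeycomb&$1/\sqrt2$&$1-2\sin(\pi/18)$&$(\sqrt5-1)/2$\\
 square&$2/3$&$(\sqrt5-1)/2$&$3/5$
\end{tabular}
\end{center}

\subsection{Finite temperatures}

For any $P$ the exponent $\gamma$ is locally Lipschitz in $T>0$, because the
logarithms of the entries of $A_i$ are. By Eq.~(\ref{eq:split}), $T\gamma$
increases strictly from $e_0$ to infinity. If $\bar J>e_0$, there is
consequently a unique $T_c>0$ with
\begin{equation}
 T_c\,s(T_c)=\bar J-e_0 .
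 \label{eq:Tc}
\end{equation}
Otherwise we put $T_c=0$. In both cases $\Delta$ has the sign of $T_c-T$, so
there is no reentrance. Below $T_c$ we have $\tau=T_cs(T_c)-Ts(T)$, which
near $T_c$ lies between two positive multiples of $T_c-T$.

For the $\pm J$ models, the slope of the critical line at $p_c$ is governed
by $s_0$, the growth rate of the product of the matrices (\ref{eq:Atilde})
at $T=0$. The rules (\ref{eq:rules}) fix the spin at each push. The total
weight therefore factorizes over epochs, and $s_0$ is the rate of epochs
times the mean logarithm of the weight of one epoch. Consider again an epoch
that starts with a downward push at $z$. We call $n$ geometric with
parameter $\beta$ if it takes the values $1,2,\dots$ with probabilities
$\beta(1-\beta)^{n-1}$.

Suppose first that $\theta>0$. Then $u_i$ does not reach $J$ during the
epoch, so the spin can only change from $-$ to $+$, at a visit to $z$. The
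weight is $1$ if the next push is downward. It is $2n_z$ if the next push is
upward, where $n_z$ is the number of visits to $z$. This number is geometric
with parameter $\rho_z^{(\ell+1)}+w_{z-1}$ and is independent of the
direction of the next push. By Eq.~(\ref{eq:rev}),
\begin{equation}
 s_0=\sum_{z=0,1}\big(\rho_z^{(\ell+1)}-\rho_{z-1}^{(\ell+2)}\big)
 \,[\ln2n_z]\qquad(\theta>0).
 \label{eq:s1}
\end{equation}

For $\theta=0$, the spin can also change from $+$ to $-$ at a visit to
$z+\ell$. The epoch consists of $n_1$ visits to $z$, then $n_2$ visits to
$z+\ell$, then $n_3$ visits to $z$, and so on. The $n_j$ are independent and
geometric, with parameter $\beta_j=\rho_z^{(\ell)}+w_{z-1}$ for odd $j$ and
$\beta_j=\rho_z^{(\ell)}+w_{z+\ell}$ for even $j$. Independently of these
numbers, group $j$ is followed by a further group with probability
$\rho_z^{(\ell)}/\beta_j$.

Let $\Omega_j$ be the weight, after group $j$, of the spin value that this
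group can create ($+$ for odd $j$ and $-$ for even $j$). The opposite value
has weight $\Omega_{j-1}$, and
\begin{equation}
 \Omega_j=2n_j\Omega_{j-1}+\Omega_{j-2},\qquad\Omega_0=1,\quad\Omega_{-1}=0.
\end{equation}
If group $j$ is the last, the next push selects the weight $\Omega_{j-1}$.
The ratios $r_j=\Omega_j/\Omega_{j-1}$ are the continued fractions
$r_1=2n_1$, $r_j=2n_j+1/r_{j-1}$, and we obtain
\begin{equation}
 s_0=\sum_{z=0,1}\rho_z^{(\ell+1)}\sum_{j\ge1}
 \frac{(\rho_z^{(\ell)})^j}{\beta_1\cdots\beta_j}\,[\ln r_j]
 \qquad(\theta=0).
 \label{eq:s2}
\end{equation}
The series (\ref{eq:s1}) and (\ref{eq:s2}) converge geometrically, and they
define a positive continuous function of $p$.

It remains to justify the limit $T\to0$. For $T\ge0$ the growth rate $s$ is
the infimum over even $n$ of $n^{-1}[\ln\|\tilde A_1\cdots\tilde A_n\|]$.
Each term is continuous in $(p,T)$, so $s$ is upper semicontinuous. Also
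$s\ge s_0(p)$ by monotonicity in $T$. Hence $s\to s_0(p_c)$ as
$(p,T)\to(p_c,0)$. Equation~(\ref{eq:Tc}) now shows that $T_c\to0$ as
$p\downarrow p_c$, and that
\begin{equation}
 \boxed{\ \lim_{p\downarrow p_c}\frac{T_c(p)}{p-p_c}
 =\frac{2h\,\{1-\mathcal E'(\mu_c)\}}{s_0(p_c)}.\ }
 \label{eq:slope}
\end{equation}

For example, on the square lattice with $J=J_0$ the slope is
$2\sqrt5J_0/s_0$. Here $s_0=(\sqrt5-2)\sum_j2^{-j}[\ln r_j]$ and
$\beta_j=2(\sqrt5-2)$. The first three averages, evaluated by hand, are
about $1.245$, $1.349$ and $1.338$, and all later ones lie between the last
two. The slope is thus about $14.6J_0$. On the honeycomb lattice the leading
terms give $s_0\approx0.151$ and a slope of about $15.7J_0$. The fitted
slopes in Ref.~\cite{MS} are $14.64$ and $15.70$.

\subsection{Long-range order}
\label{sec:LRO}

We return to general $P$ and take $T\ne T_c$. All rows are equivalent in
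distribution, so we consider row 0 and write $S_j=S_{0,j}$.

We first relate odd distances to even ones. Let $\bar S_l$ be the limit in
mean square of $n^{-1}\sum_{r=1}^nS_{l+2r}$. Suppose that $C(1,2r+1)$
converges. The reflection $j\to1-j$ gives $C(0,2r)=C(1,2r+1)$. The bounded
sequence $S_{l+2r}$ then converges weakly in $L^2$, because its scalar
product with each of its own terms converges. The weak limit must be
$\bar S_l$. Furthermore, the domain walls are mixing under translation by
two, by Wick's theorem and the decay of $\Gamma_{ab}$. The product
$\bar S_j\bar S_l$ is an invariant function of the walls, so it is constant.
Therefore, for some $m\ge0$,
\begin{equation}
 \lim_{r\to\infty}C(j,l+2r)=\bar S_j\bar S_l,\qquad
 \bar S_0^2=\bar S_1^2=m^2,\qquad\bar S_0\bar S_1=\pm m^2 .
 \label{eq:odd}
\end{equation}
In particular, Eq.~(\ref{eq:SW}) shows that $m_0=0$ whenever $\Gamma_+$ is
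not invertible.

\paragraph{Absence of order above $T_c$.}
The parity of $\dim\ker X$ is locally constant among complex antisymmetric
Fredholm operators $X$. Indeed, the range of $X$ is the annihilator of
$\ker X$ for the pairing $\xi\tp\xi'$. The bilinear form $\xi\tp X\xi'$ is
thus boundedly invertible on a closed complement of $\ker X$, and it remains
so for a nearby $X'$. The kernel of $X'$ is isomorphic to that of its Schur
complement. The latter is an antisymmetric form on $\ker X$ and has even
rank.

For $\Delta<0$, the component of $v^\pm(k)$ along $|0\rangle$ is positive on
all of $[0,\pi/2]$, by Eq.~(\ref{eq:blocks}). The pairs
$e^{t(Q-2)}v^\pm$ with $t\ge0$ are then admissible. As $t\to\infty$ they
converge uniformly to $(f\cdot v^\pm)f$, and $f\cdot v^\pm$ is bounded away
from zero. By (T1), this connects $\Gamma_+$ through antisymmetric Fredholm
operators to the operator of the state $|f\rangle$. In that state
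$\Gamma_{2j,2j+1}=-\Gamma_{2j+1,2j}=1$ and all other entries vanish. The
index $a=1$ has no partner in $\Gamma_+$, so the kernel has dimension one.
Hence the kernel of the original $\Gamma_+$ has odd dimension, and $m_0=0$
almost surely.

\paragraph{Invertibility below $T_c$.}
Let $\Delta>0$, and let $J_0>0$ be the largest point of the support of $P$.
The quantity $-\Delta$ is the Lyapunov exponent of
$e^{-K_{i1}-K_{i2}}A_i$, whose entries are non-increasing in each coupling.
The pure system with coupling $J_0$ therefore has $\Delta>0$ as well. By
Sect.~\ref{sec:Pure}, its operator $\Gamma_+$ is invertible.

Replace the random couplings in the rows $|i|\le n$ by $J_0$, with $n$ even.
Then $v^+$ is proportional to $B^{n/2}\tilde v$, where $B(k)$ is the pure
two-row matrix and $\tilde v$ has the distribution of the vector
(\ref{eq:v}). The leading eigenvalue of $B(k)$ is simple and strictly
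dominant for all $k\in[0,\pi/2]$. Its left eigenvector has a positive scalar
product with $\tilde v(k)$. This includes the end points, because the pure
and random systems have the same dominant blocks. By continuity and
compactness, for each fixed $\tilde v$ the direction of $B^{n/2}\tilde v$
converges to that of the pure system, uniformly in $k$. The same applies to
$v^-$.

The symbol thus converges in probability to the pure symbol in the supremum
norm. For large $n$, the modified $\Gamma_+$ is invertible with positive
probability. Invertibility persists when the finitely many replaced
couplings are merely close to $J_0$. These couplings are independent of the
others and lie in any neighborhood of $J_0$ with positive probability. Hence
$\Gamma_+$ is invertible with positive probability in the original model.

\paragraph{Ferromagnetic character of the order.}
Let $\Delta>0$ and take a sample for which $\Gamma_+$ is invertible.
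Equation~(\ref{eq:SW}) fixes the limit only up to a sign. To determine the
sign, give each domain wall in row 0 an additional weight $t\in(0,1]$. This
adds $-\frac12\ln t$ to $K_{01}$ and $K_{02}$, and up to normalization it
replaces $v^-$ by
\begin{equation}
 v_t^-=\diag(t^2,t^2,t^2,1,t^4)\,v^- .
\end{equation}
By Eq.~(\ref{eq:blocks}), the component of $v^\pm$ along $|34\rangle$ is
positive on all of $[0,\pi/2]$. The pair $(v^+,v_t^-)$ is therefore
admissible for $0\le t\le1$, and the symbol is analytic in $t$ in a complex
neighborhood of $[0,1]$. At $t=0$ there are no walls. Then $C\equiv1$, and
$\Gamma_+$ is invertible by Eq.~(\ref{eq:SW}). By the analytic Fredholm
theorem, $\Gamma_+^{-1}$ is meromorphic in $t$ and exists for all but
finitely many $t\in[0,1]$.

For $j=0,-1$ put $I=\{2j-1,\dots,0\}$, and let $Y$ be the block of $\Gamma$
with rows in $I$ and columns $b\ge1$. Whenever $\Gamma_+$ is invertible, the
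Schur formula for Pfaffians and (T3) give
\begin{equation}
 \eta_j(t)\equiv\lim_{r\to\infty}\frac{C(j,2r+1)}{C(1,2r+1)}
 =\Pf\big(\Gamma_{II}+Y\Gamma_+^{-1}Y\tp\big).
\end{equation}
This function is meromorphic, and $\eta_j(0)=1$. Since
$C(-1,2r+1)=C(1,2r+3)$, Eq.~(\ref{eq:SW}) gives $\eta_{-1}^2=1$. Hence
$\eta_{-1}=1$ identically. The sign of $C(1,2r+1)$ is therefore eventually
constant, the sequence converges, and Eq.~(\ref{eq:odd}) applies with $m>0$.
It gives $\eta_0^2=1$, so $\eta_0=1$ identically as well. At $t=1$ we
conclude that $\bar S_0\bar S_1=+m^2$. All correlations along the row thus
tend to the same positive limit.

\medskip
We have proved the following result. \emph{For either lattice, any $J>0$,
any bounded distribution $P$ with $\bar J\ge0$, and any positive $T\ne T_c$,
the limit $m_i^2$ in Eq.~(\ref{eq:defs}) exists almost surely, is
non-negative and does not depend on $j$. It satisfies
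$m_0^4=\det(-\Gamma_+^2)$ and, by bounded convergence,}
\begin{equation}
 \boxed{\ \lim_{r\to\infty}\big[\langle S_{i,j}S_{i,j+r}\rangle\big]
 =[m_0^2]\ \begin{cases}>0&(T<T_c),\\=0&(T>T_c).\end{cases}}
 \label{eq:main}
\end{equation}
At low temperature the $\pm J$ models are therefore ferromagnetic for
$p>p_c$ and have alternating columns for $p<1-p_c$. For $1-p_c\le p\le p_c$
the correlations along the rows decay at every positive temperature.

\section{Conclusion}
\label{sec:Concl}

We reduced the transfer matrices of Ising models with striped randomness to
non-negative $5\times5$ matrices at all wave numbers. This allowed us to
prove that the line $T\gamma=|\bar J|$ separates a phase with long-range
order and positive interface tension from a phase with neither, for every
bounded distribution of couplings. For the $\pm J$ models, the end point of
the line and its slope there were obtained exactly for every $J/J_0$.

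Two questions are left open. On the critical line we have shown that
$\tau=0$, but not that the magnetization vanishes. Below the line,
Eq.~(\ref{eq:main}) and the ergodic theorem show that a positive fraction of
the rows is magnetized, but we have not excluded $m_i=0$ in other rows of a
frustrated sample.

\appendix
\section{H\"older continuity of the limiting vector}

We prove the statement made at Eq.~(\ref{eq:v}). Fix $k_*\in[0,\pi/2]$ and
put $\lambda=\lambda(k_*)$. Since this exponent is simple, the exterior
square $\wedge^2R_n(k_*)$ has growth rate $2\lambda-\delta$ with $\delta>0$.
Let $\varepsilon=\delta/9$. Below, $c$ denotes positive constants that may
depend on the sample but not on $n$ or $k$.

Choose an even $n_0$ such that
\begin{equation}
 [\ln\|R_{n_0}(k_*)\|]<n_0(\lambda+\varepsilon),\qquad
 [\ln\|\wedge^2R_{n_0}(k_*)\|]<n_0(2\lambda-\delta+\varepsilon).
\end{equation}
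The matrix $V(k)$ is entire in $k$ and the couplings are bounded. Both
inequalities therefore remain true when the norms are replaced by their
suprema over a small non-random complex disc around $k_*$. Cut the products
into blocks of length $n_0$ and apply the law of large numbers. Almost
surely, throughout the disc,
\begin{equation}
 \|R_n(k)\|\le c\,e^{n(\lambda+\varepsilon)},\qquad
 \|\wedge^2R_n(k)\|\le c\,e^{n(2\lambda-\delta+\varepsilon)} .
 \label{eq:up}
\end{equation}
Positivity supplies the matching lower bound. By Eq.~(\ref{eq:lower}) with
$\varepsilon/2$, for all $k\in[0,\pi/2]$ in a smaller non-random
neighborhood of $k_*$,
\begin{equation}
 \|R_n(k)\|\ge e^{-n\varepsilon/2}\|R_n(k_*)\|
 \ge c^{-1}e^{n(\lambda-\varepsilon)} .
 \label{eq:low}
\end{equation}

Put $v_n=R_n\mathbf 1/(\mathbf 1\tp R_n\mathbf 1)$. The components of $v_n$
and of $v_{n+1}$ sum to one, so
$(v_{n+1}-v_n)_a=\sum_b(v_{n+1,a}v_{n,b}-v_{n,a}v_{n+1,b})$. Since
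$R_{n+1}\mathbf 1=R_n(VD_{n+1}\mathbf 1)$, it follows that
\begin{equation}
 |v_{n+1}-v_n|\le c\,\frac{\|\wedge^2R_n\|}{\|R_n\|\,\|R_{n+1}\|}
 \le c\,e^{-6\varepsilon n}.
\end{equation}
Thus $v_n$ converges uniformly on the neighborhood. Cauchy's estimate with
Eqs.~(\ref{eq:up}) and (\ref{eq:low}) gives
$|dv_n/dk|\le c\,e^{2\varepsilon n}$. For every $n$ we obtain
\begin{equation}
 |v^+(k)-v^+(k')|\le c\,\big(e^{-6\varepsilon n}
 +|k-k'|\,e^{2\varepsilon n}\big).
\end{equation}
Choosing $n$ so that $e^{-8\varepsilon n}$ is comparable to $|k-k'|$ bounds
the right side by $c\,|k-k'|^{3/4}$. Finitely many of these neighborhoods
cover $[0,\pi/2]$, which completes the proof.

\begin{thebibliography}{99}
\bibitem{ArakiEvans} Araki, H., Evans, D.E.: On a $C^*$-algebra approach to
phase transition in the two-dimensional Ising model. Commun. Math. Phys.
\textbf{91}, 489 (1983)
\bibitem{AtiyahSinger} Atiyah, M.F., Singer, I.M.: Index theory for
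skew-adjoint Fredholm operators. Publ. Math. IH\'ES \textbf{37}, 5 (1969)
\bibitem{BalianBrezin} Balian, R., Br\'ezin, E.: Nonunitary Bogoliubov
transformations and extension of Wick's theorem. Nuovo Cimento B
\textbf{64}, 37 (1969)
\bibitem{Basor} Basor, E., Dubail, J., Emig, T., Santachiara, R.: Modified
Szeg\H o--Widom asymptotics for block Toeplitz matrices with zero modes.
arXiv:1806.09494
\bibitem{Birkhoff} Birkhoff, G.: Extensions of Jentzsch's theorem. Trans.
Amer. Math. Soc. \textbf{85}, 219 (1957)
\bibitem{BS} B\"ottcher, A., Silbermann, B.: Introduction to Large Truncated
Toeplitz Matrices, Chap.~6. Springer (1999)
\bibitem{Chang} Chang, C.H.: The spontaneous magnetization of a
two-dimensional rectangular Ising model. Phys. Rev. \textbf{88}, 1422 (1952)
\bibitem{CHM} Chelkak, D., Hongler, C., Mahfouf, R.: Magnetization in the
zig-zag layered Ising model and orthogonal polynomials. arXiv:1904.09168
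\bibitem{Collin} Collin, O.: Further results on the free energy of the
random field Ising chain in the case of centered disorder. arXiv:2511.18912
\bibitem{CGG} Comets, F., Giacomin, G., Greenblatt, R.L.: Continuum limit of
random matrix products in statistical mechanics of disordered systems.
arXiv:1712.09373
\bibitem{DVP} Derrida, B., Vannimenus, J., Pomeau, Y.: Simple frustrated
systems: chains, strips and squares. J. Phys. C \textbf{11}, 4749 (1978)
\bibitem{DoyleSnell} Doyle, P.G., Snell, J.L.: Random Walks and Electric
Networks. Mathematical Association of America (1984)
\bibitem{GG} Giacomin, G., Greenblatt, R.L.: Lyapunov exponent for products
of random Ising transfer matrices: the balanced disorder case.
arXiv:2105.00018
\bibitem{Hamm} Hamm, J.R.: Regularly spaced blocks of impurities in the
Ising model: critical temperature and specific heat. Phys. Rev. B
\textbf{15}, 5391 (1977)
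\bibitem{Hoever} Hoever, P.: Generalized transfer formalism and application
to random Ising models. Z. Phys. B \textbf{48}, 137 (1982)
\bibitem{Houtappel} Houtappel, R.M.F.: Order-disorder in hexagonal lattices.
Physica \textbf{16}, 425 (1950)
\bibitem{Kardar} Kardar, M., Berker, A.N.: Exact criticality condition for
randomly layered Ising models with competing interactions on a square
lattice. Phys. Rev. B \textbf{26}, 219 (1982)
\bibitem{Lebowitz} Lebowitz, J.L.: Coexistence of phases in Ising
ferromagnets. J. Stat. Phys. \textbf{16}, 463 (1977)
\bibitem{LFN} Luck, J.M., Funke, M., Nieuwenhuizen, Th.M.: Low-temperature
thermodynamics of random-field Ising chains: exact results. J. Phys. A
\textbf{24}, 4155 (1991)
\bibitem{MPS} Mallet-Paret, J., Smith, H.L.: The Poincar\'e--Bendixson
theorem for monotone cyclic feedback systems. J. Dyn. Differ. Equ.
\textbf{2}, 367 (1990)
\bibitem{McCoyWu} McCoy, B.M., Wu, T.T.: Theory of a two-dimensional Ising
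model with random impurities. I. Phys. Rev. \textbf{176}, 631 (1968)
\bibitem{MS} Morita, S., Suzuki, S.: Phase transition of two-dimensional
Ising models on the honeycomb and related lattices with striped random
impurities. arXiv:1507.02453
\bibitem{Naya} Naya, S.: On the spontaneous magnetizations of honeycomb and
Kagom\'e Ising lattices. Prog. Theor. Phys. \textbf{11}, 53 (1954)
\bibitem{Onsager} Onsager, L.: Crystal statistics. I. Phys. Rev.
\textbf{65}, 117 (1944)
\bibitem{SML} Schultz, T.D., Mattis, D.C., Lieb, E.H.: Two-dimensional Ising
model as a soluble problem of many fermions. Rev. Mod. Phys. \textbf{36},
856 (1964)
\bibitem{ShankarMurthy} Shankar, R., Murthy, G.: Nearest-neighbor frustrated
random-bond model in $d=2$: some exact results. Phys. Rev. B \textbf{36},
536 (1987)
\bibitem{Widom} Widom, H.: Asymptotic behavior of block Toeplitz matrices
and determinants. II. Adv. Math. \textbf{21}, 1 (1976)
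\bibitem{Wolff} Wolff, W.F., Hoever, P., Zittartz, J.: Layered inhomogeneous
Ising models with frustration on a square lattice. Z. Phys. B \textbf{42},
259 (1981)
\bibitem{Yang} Yang, C.N.: The spontaneous magnetization of a
two-dimensional Ising model. Phys. Rev. \textbf{85}, 808 (1952)
\end{thebibliography}

\end{document}
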